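\documentclass[reqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=cyan]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\vp}{\varphi}
\newcommand{\mc}{\mathcal}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathbf d}
\newcommand{\sA}{\mathsf A}
\newcommand{\sT}{\mathsf T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

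\begin{document}
\title{Generic structural stability of three dimensional transonic shock flows of arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Courant--Friedrichs transonic shock problem for the three dimensional steady Euler system without a background solution. The gas is either isentropic with an arbitrary potential force, or non-isentropic without force. The nozzles include rectangular ducts, divergent wedges and spherical shells. We prove that the smooth transonic shock flows with a given upstream flow form a manifold, on which the exit pressure is a Fredholm map of index zero. The structurally stable flows are open and dense in this manifold, and for almost every exit pressure all solutions are structurally stable. No smallness is required of the vorticity, the curvature of the front or the force. In particular, a straight duct with uniform inflow and no force carries structurally stable transonic shocks for an open set of exit pressures.
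\end{abstract}

\begin{center}
\begin{minipage}{5.5in}
Mathematics Subject Classifications 2020: 35L67, 35M12, 35R35, 58B15, 76H05.\\
Key words: transonic shocks, large vorticity, generic structural stability, Fredholm maps, unique continuation.
\end{minipage}
\end{center}

\section{Introduction and main results}

This paper is concerned with transonic shocks for the three dimensional steady Euler system
\begin{equation}\label{euler}
\begin{cases}
\dv(\rho u)=0,\\
\dv(\rho u\otimes u)+\na p=\rho\na\Phi,
\end{cases}
\end{equation}
with velocity $u$, density $\rho$, pressure $p$ and force potential $\Phi$. Fix $\ga>1$. Two models will be treated together.

\smallskip
\noindent{\bf Case I} (isentropic flow with a force): $p=\rho^\ga$, and $\Phi$ is any smooth function.

\noindent{\bf Case II} (full Euler system): $\Phi=0$, $p=e^S\rho^\ga$, and $u\cdot\na S=0$ where the flow is smooth.
\smallskip

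\noindent The sound speed is $c=\sqrt{\ga p/\rho}$. Courant and Friedrichs \cite{CF} asked which conditions at the exit of a nozzle determine a steady flow with a shock, and they proposed the pressure. Their question concerns all such flows. The existing stability theory answers it near a few special ones.

In a straight duct, a normal shock between constant states can be translated freely, and prescribing the exit pressure near it is ill-posed; see \cite{XY} for potential flow. For the three dimensional Euler system, stability was obtained in \cite{C08,CY} by fixing a point of the front and giving the pressure only up to a constant. The position of the shock has since been determined with the help of a perturbed wall in two dimensions \cite{FX}, a large swirl in axisymmetric flow \cite{FGXZ}, and a small force in three dimensions \cite{WY26}. For uniform inflow and constant exit pressure in two dimensions, uniqueness in the large up to translation was proved in \cite{FLY}.

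A second line of work starts from backgrounds whose position is already fixed by the exit pressure. Divergent nozzles were treated in two dimensions in \cite{LXY13} and under axial symmetry in \cite{WXX}. Without symmetry of the perturbation, spherical shocks were studied in \cite{LXY16,W25} and cylindrical shocks in \cite{WX}; see \cite{WZ} for the relativistic system. Friction \cite{YZ} and a positive axial force \cite{WY22} have a similar effect. Our starting point is the theorem of Weng, Zhang and Zhou \cite{WZZ} that a planar shock held by such a force is stable under three dimensional perturbations. To our knowledge, all three dimensional stability results for this problem perturb an explicit flow depending on one variable, and those without axial symmetry require small vorticity. We shall dispense with the background.

We describe the nozzle in a way that covers several geometries at once. Let $\Sigma$ be a closed connected orientable surface, $G$ a finite group of diffeomorphisms of $\Sigma$, and
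\[
\mc N=\{(x_1,x'):L_0\le x_1\le L_1,\ x'\in\Sigma\}.
\]
We equip $\mc N$ with any smooth $G$-invariant Riemannian metric $\mathfrak g$, and read \eqref{euler} in this metric. All data and solutions are $G$-invariant. The group serves to encode the walls.
\begin{itemize}
\item Let $\Sigma=(\R/4\mathbb Z)^2$, let $\mathfrak g$ be Euclidean, and let $G$ be generated by $x_i\mapsto2-x_i$, $i=2,3$. This gives the duct $(L_0,L_1)\times(-1,1)^2$ of \cite{WZZ,WY26}. Invariance and smoothness amount to the slip condition and the usual wall compatibility conditions, imposed to all orders.
\item The same $\Sigma$ and $G$, with $L_0>0$ and $\mathfrak g=dx_1^2+\theta_0^2x_1^2dx_2^2+dx_3^2$, give the divergent nozzle of \cite{WX}.
\item $\Sigma=\mathbb S^2$ and $\mathfrak g=dx_1^2+x_1^2\mathfrak g_{\mathbb S^2}$ give the shell of \cite{LXY16} if $G$ is trivial, and that of \cite{W25} if $G$ is generated by a reflection.
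\end{itemize}
A curved exit is covered by a change of the coordinate $x_1$.

Let $U^-=(\rho^-,u^-,p^-)$ be any smooth supersonic solution in an open set $\mc N^-\subset(L_0,L_1)\times\Sigma$. We call $\dd=(\mathfrak g,\Phi,U^-)$ the data. A front is a graph $\mc S=\{x_1=\xi(x')\}\subset\mc N^-$, and the region behind it is $\mc N_\xi=\{\xi(x')\le x_1\le L_1\}$. On $\mc S$ and on the exit $\{x_1=L_1\}$, $\nu$ denotes the unit normal pointing downstream. The Rankine--Hugoniot conditions are
\begin{equation}\label{rh}
[\rho u\cdot\nu]=0,\qquad[\rho(u\cdot\nu)u+p\nu]=0,\qquad\text{and in Case II}\quad\Big[\frac{|u|^2}2+\frac{c^2}{\ga-1}\Big]=0.
\end{equation}

\begin{definition}\label{def1}
A \emph{transonic shock solution} consists of a smooth front and a smooth solution of the Euler system on $\mc N_\xi$ such that
\begin{enumerate}[(a)]
\item \eqref{rh} and the entropy condition $p>p^-$ hold on $\mc S$;
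\item $\rho>0$ and $|u|<c$ in $\mc N_\xi$;
\item $u\cdot\nu>0$ on $\mc S$ and on the exit, and every streamline runs from $\mc S$ to the exit in finite time.
\end{enumerate}
\end{definition}

Let $\mc M$ be the set of all transonic shock solutions with the given data. It carries the $C^\infty$ topology, after $\mc N_\xi$ is stretched linearly in $x_1$ onto a fixed domain. Let $\mc C$ be the space of invariant smooth functions on $\Sigma$, and define
\[
\Pi:\mc M\to\mc C,\qquad\Pi(z)=p|_{x_1=L_1}.
\]
The Courant--Friedrichs problem is the equation $\Pi(z)=p_e$.

\begin{definition}
A solution $z_0$ with data $\dd_0$ and exit pressure $p_0$ is \emph{structurally stable} if it has a neighborhood which, for all $(\dd,p_e)$ sufficiently close to $(\dd_0,p_0)$ in $C^\infty$, contains exactly one solution with data $\dd$ and exit pressure $p_e$, and this solution depends smoothly on $(\dd,p_e)$.
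\end{definition}

No point of the front is prescribed here, and the exit pressure is prescribed exactly.

\begin{theorem}\label{main}
In Case I or II, let the data be arbitrary, with $\mc M\neq\emptyset$.
\begin{enumerate}[(i)]
\item $\mc M$ is a smooth manifold modelled on $\mc C$, and the differential of $\Pi$ at every point is Fredholm of index zero. A solution is structurally stable if and only if this differential is injective, that is, the homogeneous linearized problem has only the zero solution.
\item The structurally stable solutions form an open and dense subset of $\mc M$.
\item There is a meagre set $\mc Z\subset\mc C$ such that, if $p_e\notin\mc Z$, every solution with exit pressure $p_e$ is structurally stable. The set $\mc Z$ is also null in the following sense. Let $\vp_1,\vp_2,\dots$ span a dense subspace of $\mc C$, let $\bar p\in\mc C$, and let $\alpha_j$ be independent real random variables with densities such that $p_e=\bar p+\sum\alpha_j\vp_j$ converges in $\mc C$ almost surely. Then $p_e\notin\mc Z$ almost surely.
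\item Two solutions with the same front coincide.
\end{enumerate}
\end{theorem}

By (ii), every exit pressure that is attained at all is a limit of interior points of $\Pi(\mc M)$. Thus (iii) is never vacuous, and a single solution, however degenerate, yields existence for an open set of exit pressures. Here are two instances.

\begin{corollary}\label{cor}
Consider the rectangular duct with $\Phi=0$ and a constant axial supersonic flow $U^-$, in Case I or II.
\begin{enumerate}[(i)]
\item Let $\mc U$ be any neighborhood of the normal shock located at any $L_s\in(L_0,L_1)$. For a nonempty open set of exit pressures there is a structurally stable solution in $\mc U$.
\item Let $x_1=\xi_0(x')$ be any invariant real analytic front on which $u^-\cdot\nu>c^-$ and the compressive state given by \eqref{rh} is subsonic. Put the exit at $x_1=\xi_0(x')+\delta$, with $\delta>0$ small. For every neighborhood of $\xi_0$ there is a nonempty open set of exit pressures admitting a structurally stable solution whose front lies in that neighborhood.
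\end{enumerate}
\end{corollary}

Part (i) shows that the degeneracy of the straight duct is a property of the planar shock. Curved shocks can be structurally stable without any force, friction or widening of the nozzle. In (ii) the slope of the front is limited only by the sonic point of the shock polar, and its curvature is unrestricted.

\begin{remark}
The normal shock in a straight duct shows that the exceptional sets in Theorem \ref{main} cannot be omitted. We do not claim existence for every exit pressure, or global uniqueness. We work in $C^\infty$ rather than in the H\"older classes of \cite{WZZ,WX}. Curved lateral walls, which produce edge singularities, are not covered.
\end{remark}

We now explain the proof. As in \cite{CY,LXY16}, the linearized system splits into an elliptic problem for the pressure and the front, and a transport equation for the velocity. At a general flow these are coupled at top order, and the coupling is neither small nor compact. We show that the elliptic problem satisfies the complementing condition at every oblique transonic shock. An exponential weight along the streamlines then makes the coupling small modulo compact terms. This gives index zero. Unique continuation in the manner of Calder\'on \cite{Cal} and the Nash--Moser theorem give the manifold. The passage to generic boundary data follows the scheme of Smale \cite{Sm}, used for the Navier--Stokes equations in \cite{ST} and for minimal surfaces in \cite{Wh}.

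The density in (ii) does not follow from Sard's theorem. If it failed, the exit pressures of an open set of solutions would satisfy a hidden constraint. We compute the Hessian of this constraint on rapidly oscillating functions, and find that it determines the velocity at the exit. This forces all the fronts to solve one elliptic equation, which is impossible for an infinite dimensional family. The use of oscillations against constant rank degeneracy goes back to Henry \cite{He}, and the recovery of boundary values from a symbol is familiar from inverse problems \cite{SU}.

Section \ref{s2} reformulates the problem on a fixed domain and gives two decompositions of its linearization. Section \ref{s3} contains the linear theory, and Section \ref{s4} proves the main results. A parametrix construction and an explicit computation are placed in the Appendix.

\section{The reformulation of the free boundary problem}\label{s2}

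\subsection{The reduction to one system and the Rankine--Hugoniot conditions}

In Case II we use the substitution of Munk and Prim \cite{MP},
\[
\tilde u=e^{-S/2\ga}u,\qquad\tilde\rho=e^{S/\ga}\rho=p^{1/\ga}.
\]
It preserves $p$, $\rho u\otimes u$, the streamlines and the Mach number. Since $u\cdot\na S=0$, it turns \eqref{euler} into the isentropic system with $\Phi=0$. Conversely, $S$ is recovered by transporting its value on $\mc S$ along $\tilde u$, which is a smooth operation by Definition \ref{def1}(c). We make this substitution behind the shock and drop the tildes. In both cases the unknown is then $U=(p,u)$, with $\rho=p^{1/\ga}$, and it solves
\begin{equation}\label{E}
E(U):=\big(\dv(\rho u),\ \dv(\rho u\otimes u)+\na p-\rho\na\Phi\big)=0.
\end{equation}

Put $a^-=u^-\cdot\nu>0$. By \eqref{rh}, the physical velocity behind the shock is $u^--J\nu$, where $J=[p]/(\rho^-a^-)>0$. The pressure behind the shock is determined by
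\[
\frac{p-p^-}{1/\rho^--p^{-1/\ga}}=(\rho^-a^-)^2\quad\text{in Case I},\qquad p=\frac{2\rho^-(a^-)^2-(\ga-1)p^-}{\ga+1}\quad\text{in Case II}.
\]
Since $p^{-1/\ga}$ is strictly convex, the first quotient has a positive derivative for $p>p^-$, and it increases from $(\rho^-c^-)^2$ to infinity. Hence in both cases Definition \ref{def1}(a) is equivalent to $a^->c^-$ together with
\begin{equation}\label{H}
U|_{\mc S}=\mc H(\xi):=\big(P,\ \kappa(u^--J\nu)\big).
\end{equation}
Here $P,J,\kappa$ are smooth positive functions of $(\rho^-,p^-,a^-)$, and $\p P/\p a^->0$. The factor $\kappa$ is $1$ in Case I and $e^{-S/2\ga}$ in Case II.

\subsection{The fixed domain and the linearized problem}

Let $\D=[0,1]\times\Sigma$ and $\Theta_\xi(\tilde x_1,x')=(\xi+\tilde x_1(L_1-\xi),x')$. Since $T\mc N=\R\oplus T\Sigma$, the composition $\hat U=U\circ\Theta_\xi$ is a section of a fixed bundle over $\D$. Let $X$ be the Fr\'echet space of invariant smooth pairs $z=(\hat U,\xi)$. We call $z$ \emph{admissible} if $\mc S\subset\mc N^-$, $a^->c^-$ on $\mc S$, and (b), (c) of Definition \ref{def1} hold. For such $z$, set
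\[
\mc F(z)=\big(E(U)\circ\Theta_\xi,\ \hat U|_{\tilde x_1=0}-\mc H(\xi)\big),\qquad\mc P(z)=(\mc F(z),\Pi z).
\]
Then $\mc M=\mc F^{-1}(0)$, and $\Pi$ is linear on $X$. We identify $\mc N_\xi$ with $\D$ through $\Theta_\xi$.

An admissible $z_0$ defines \emph{streamline coordinates} $(t,y)\in[0,1]\times\Sigma$ on $\D$. Here $y$ is the starting point of the streamline and $t$ is the elapsed fraction of its travel time. The front is $\{t=0\}$, the exit is $\{t=1\}$, and the velocity of $z_0$ is a positive multiple of $\p_t$. For $z$ near $z_0$ we still have $u^t:=u\cdot\na t>0$, so admissibility is an open condition.

For a variation $\dot z=(\dot{\hat U},\eta)$ we use Alinhac's good unknown \cite{Al},
\[
W=(q,w)=\dot{\hat U}-(1-\tilde x_1)\eta\,\p_{x_1}U.
\]
It is the variation of $(p,u)$ at a fixed point of the nozzle. Let $\mc L$ be the linearization of $E$ at $U$. The equation $D\mc P(z)\dot z=(f,h,\vp)$ reads
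\begin{equation}\label{lin}
\mc LW+m\eta=f\ \text{ in }\D,\qquad W|_{t=0}-H\eta=h,\qquad q|_{t=1}=\vp.
\end{equation}
The coefficient $m=(1-\tilde x_1)\p_{x_1}E(U)$ vanishes if $z\in\mc M$, and $H\eta=(H_p\eta,H_u\eta)=D\mc H(\xi)\eta-\eta\,\p_{x_1}U$.

Let $\na'$ be the gradient on $\mc S$ and $n_0=|\na(x_1-\xi)|^{-1}$. Up to terms of order zero in $\eta$, the variations of $\nu$ and $a^-$ are $-n_0\na'\eta$ and $-n_0u^-\cdot\na'\eta$. Let $\mathbf b$ be the tangential part of $n_0(\p P/\p a^-)u^-$. Since $\p P/\p a^-\ne0$, \eqref{H} gives, up to terms of order zero,
\begin{equation}\label{Hlin}
H_p\eta=-\mathbf b\cdot\na'\eta,\qquad H_u\eta=\alpha\na'\eta+(\mathbf b\cdot\na'\eta)\,\mathbf e,\qquad\alpha=\kappa Jn_0>0,
\end{equation}
with a smooth real vector field $\mathbf e$ along $\mc S$.

\subsection{The pressure decomposition of the linearized system}

On the front and on the exit we write $u=a\nu+v$, with $a>0$ and $v$ tangential. Since the flow is subsonic, the tensor
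\[
K=\rho^{-1}\big(I-c^{-2}u\otimes u\big)
\]
is positive definite. For a tangential covector $\zeta\neq0$, put
\begin{equation}\label{sigma}
\sigma(\zeta)=\sqrt{K(\nu,\nu)K(\zeta,\zeta)-K(\nu,\zeta)^2}>0.
\end{equation}
For $f=(f_0,f_1)$ set $f_p=f_0/\rho$ and $f_u=(f_1-f_0u)/\rho$. If $f=\mc LW+m\eta$, then up to terms of order zero in $(W,\eta)$,
\begin{equation}\label{princ}
f_p=\frac{u\cdot\na q}{\rho c^2}+\dv w,\qquad f_u=\na_uw+\frac{\na q}\rho.
\end{equation}
The second derivatives of $w$ cancel in $\dv f_u-u\cdot\na f_p$, and its normal derivatives cancel in $\nu\cdot f_u-af_p$. Thus
\begin{align*}
\dv f_u-u\cdot\na f_p&=\dv(K\na q)+\mc B_1(q,w,\eta)&&\text{in }\D,\\
\nu\cdot f_u-af_p&=\nu\cdot K\na q+\mc JW+m_1\eta&&\text{on }\mc S.
\end{align*}
Here $\mc B_1$ is a first order operator, $m_1$ is a function, and $\mc J$ is a tangential first order operator with principal part $v\cdot\na'(w\cdot\nu)-a\dv_{\mc S}(w-(w\cdot\nu)\nu)$. Put $\mc Q=\mc JH+m_1$ and
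\[
\mc E(q,\eta)=\Big(\dv(K\na q),\ \ \nu\cdot K\na q|_{t=0}+\mc Q\eta,\ \ q|_{t=0}-H_p\eta,\ \ q|_{t=1}\Big).
\]
Then \eqref{lin} takes the following form, with $\theta=1$:
\begin{equation}\label{red}
\begin{cases}
\mc E(q,\eta)+\theta\,(\mc B_1(q,w,\eta),0,0,0)=(F_1,F_2,F_3,F_4),\\
\p_tw+\beta\cdot\p_yw+\mc B_2(q,w,\eta)=F_5,\qquad w|_{t=0}-H_u\eta=F_6.
\end{cases}
\end{equation}
The field $\p_t+\beta\cdot\p_y$ is $u/u^t$. The operator $\mc B_2$ has order one in $q$ and order zero in $(w,\eta)$. The right side is
\[
F=\big(\dv f_u-u\cdot\na f_p,\ \ (\nu\cdot f_u-af_p)|_{t=0}-\mc Jh,\ \ h_p,\ \ \vp,\ \ f_u/u^t,\ \ h_u\big).
\]
The map $(f,h,\vp)\mapsto F$ is an isomorphism of spaces of smooth sections. Indeed $h,\vp,f_u$ are read off from $F$, and $f_p$ is then found from a transport equation with given initial value. Hence \eqref{lin} is equivalent to \eqref{red} with $\theta=1$.

All these operators commute with $G$. In estimates we do not use invariance, and we regard $w$ as $\R^3$-valued by means of a fixed frame, which exists because $\Sigma$ is orientable.

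\subsection{The characteristic decomposition at a solution}\label{s24}

Let $z\in\mc M$, and use its own streamline coordinates. By \eqref{princ}, the characteristic determinant of $\mc L$ at a complex covector $\vartheta$ is a nonzero multiple of $(u\cdot\vartheta)^2K(\vartheta,\vartheta)$, where all products are bilinear. So the surfaces $t=\text{const}$ are noncharacteristic. Up to an invertible matrix factor, $\mc L$ equals $\p_t-\sA(t)$, with $\sA(t)$ a first order differential operator on $\Sigma$.

The eigenvalues of the principal symbol $\mathsf a(t,y,\zeta)$ of $\sA$ are the numbers $\mu$ for which $\vartheta=\mu\,dt+i\zeta$ is characteristic. Note that $u\cdot\vartheta=\mu u^t$. One eigenvalue is $\mu_0=0$, with the two dimensional eigenspace $\{q=0,\ \zeta\cdot w=0\}$. The other two solve $K(\vartheta,\vartheta)=0$. They satisfy $\pm\re\mu_\pm\ge c_0|\zeta|$ with $c_0>0$, and their eigenvectors are
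\begin{equation}\label{r}
\mathbf r_\pm=\Big(1,\ -\frac{\vartheta_\pm}{\rho\,u\cdot\vartheta_\pm}\Big),\qquad\vartheta_\pm=\mu_\pm dt+i\zeta.
\end{equation}
Thus $\mathsf a$ is diagonalizable, with smooth spectral projections $\pi_0,\pi_\pm$. Choose pseudodifferential operators $P_j(t)$ of order zero with principal symbols $\pi_j$ and $P_0+P_++P_-=I$. Choose scalar operators $M_\pm(t)$ of order one with principal symbols $\mu_\pm$, and put $M_0=0$. Then
\begin{equation}\label{diag}
P_j\sA-M_jP_j\quad\text{and}\quad P_j^*\sA^*-M_j^*P_j^*\quad\text{have order zero},\qquad j=0,\pm.
\end{equation}

\section{The linearized problem at an arbitrary flow}\label{s3}

We write $\|\cdot\|_s$ and $|\cdot|_s$ for the norms of $H^s(\D)$ and $H^s(\Sigma)$. For a tuple such as $\dot z$ or $(z,\dd)$, $\|\cdot\|_s$ is the sum of the $H^s$ norms of its components. Only the values of $U^-$ near the front matter, so in local arguments we multiply it by a fixed invariant cutoff. Then $\dd$ ranges over an open set of smooth invariant sections on $\mc N$. The map $\mc P$ is defined whether or not $U^-$ solves the Euler system.

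\subsection{The Fredholm property}

\begin{proposition}\label{fred}
Let $z_0$ be admissible for $\dd_0$. For $(z,\dd)$ in a neighborhood of $(z_0,\dd_0)$, the operator $D\mc P(z)$ on $X$ has closed range and is Fredholm of index zero. Moreover there is $r$ such that, uniformly in this neighborhood and for every integer $s\ge0$,
\begin{equation}\label{tame}
\|\dot z\|_s\le C_s\Big(\|D\mc P(z)\dot z\|_{s+r}+\big(1+\|(z,\dd)\|_{s+r}\big)\|\dot z\|_r\Big).
\end{equation}
\end{proposition}

\begin{proof}
We use the streamline coordinates of $z_0$. For integers $s$ put
\[
\mc X_s=H^{s+1}(\D)\times H^{s+3/2}(\Sigma),\qquad\mc Y_s=H^{s-1}(\D)\times H^{s-1/2}(\Sigma)\times H^{s+1/2}(\Sigma)^2.
\]

{\bf Step 1.} \emph{The operator $\mc E:\mc X_s\to\mc Y_s$ is Fredholm of index zero for $s\ge1$.}
The Dirichlet problem for $\dv(K\na q)$ is uniquely solvable. Solve it with boundary values $q_0$ at $t=0$ and $0$ at $t=1$, and put $\mc N_0q_0=-\nu\cdot K\na q|_{t=0}$. This Dirichlet-to-Neumann operator is pseudodifferential of order one, with principal symbol $\sigma$ \cite[Chapter 7]{Ta}. Eliminating $q$ reduces $\mc E$ to the scalar second order operator $\mc Q-\mc N_0H_p$ on $\Sigma$. By \eqref{Hlin}, its principal symbol is
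\begin{equation}\label{lop}
a\alpha|\zeta|^2+(\mathbf b\cdot\zeta)\Big(\big(a\mathbf e-(\mathbf e\cdot\nu)v\big)\cdot\zeta+i\sigma(\zeta)\Big).
\end{equation}
For $\zeta\ne0$ this number is real only if $\mathbf b\cdot\zeta=0$, and then it is positive. So it never lies in $(-\infty,0]$. The segment joining $\mc Q-\mc N_0H_p$ to $1-\Delta_{\mc S}$ therefore consists of elliptic operators commuting with $G$. This proves the claim, with or without the restriction to invariant functions.

{\bf Step 2.} \emph{An estimate for \eqref{red}, uniform in $\theta\in[0,1]$.}
Let $\kappa_j$ be one plus the sum of the $C^j$ norms of the coefficients of \eqref{red}. We take the neighborhood so small that $\kappa_3$ is bounded. For a smooth solution, put
\[
N_s=\|(q,\eta)\|_{\mc X_s}+\|w\|_s\quad(s\ge0),
\]
and for $s\ge1$ put
\[
\|F\|_{(s)}=\|(F_1,\dots,F_4)\|_{\mc Y_s}+\|F_5\|_s+|F_6|_s,\qquad R_s=\|F\|_{(s)}+\sum_{j=1}^s\kappa_{j+3}N_{s-j}.
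\]
We first note that for all smooth $(q,\eta)$,
\begin{equation}\label{ell}
\|(q,\eta)\|_{\mc X_s}\le C_s\Big(\|\mc E(q,\eta)\|_{\mc Y_s}+\sum_{j=1}^s\kappa_{j+3}\|(q,\eta)\|_{\mc X_{s-j}}\Big).
\end{equation}
For $s=1$ this follows from Step 1, and it is locally uniform because $\mc E$ depends continuously on $(z,\dd)$ in operator norm. For larger $s$, apply the case $s=1$ to $\p_y^I(q,\eta)$, $|I|\le s-1$. Here $\p_y^I$ is a product of vector fields from a finite family spanning $T\Sigma$. By the Leibniz rule the commutators are bounded by the sum in \eqref{ell}. The remaining derivatives of $q$ are obtained from the differentiated interior equation, by induction on the number of $t$ derivatives.

Now let $\la\ge1$, $\tilde q=e^{-\la t}q$, $\tilde w=e^{-\la t}w$ and $\tilde N=\|(\tilde q,\eta)\|_{\mc X_s}+\|\tilde w\|_s$. Below, $C_s$ is independent of $\la$. Conjugation by $e^{-\la t}$ changes only the lower order terms of $\mc E$ and $\mc B_1$. Hence \eqref{ell}, applied to $(\tilde q,\eta)$, gives
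\begin{equation}\label{e1}
\tilde N\le C_s\|\tilde w\|_s+C_{s,\la}R_s.
\end{equation}
In the equation for $\tilde w$, the transport operator becomes $\p_t+\beta\cdot\p_y+\la$. Apply $\p_y^I$ with $|I|\le s$, multiply by $\p_y^I\tilde w$, and integrate over $\D$. The boundary term at $t=1$ has a good sign, and $|w(0)|_s\le C_s(|\eta|_{s+1}+R_s)$. We get
\begin{equation}\label{e2}
\la\sum_{|I|\le s}\|\p_y^I\tilde w\|_0^2\le C_s\tilde N^2+C_{s,\la}R_s^2.
\end{equation}
The same equation gives $\|\p_t\tilde w+\beta\cdot\p_y\tilde w\|_{s-1}\le C_{s,\la}R_s$. By induction on the number of $t$ derivatives,
\begin{equation}\label{e3}
\|\tilde w\|_s\le C_s\sum_{|I|\le s}\|\p_y^I\tilde w\|_0+C_{s,\la}R_s.
\end{equation}
Together, \eqref{e1}--\eqref{e3} yield $\tilde N\le C_s\la^{-1/2}\tilde N+C_{s,\la}R_s$. Fixing $\la=\la(s)$ large, we obtain $N_s\le C_sR_s$. By interpolation, for $1\le j\le s$,
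\[
\kappa_{j+3}N_{s-j}\le C_s(\kappa_3N_s)^{1-j/s}(\kappa_{s+3}N_0)^{j/s}\le\eps N_s+C_{s,\eps}\kappa_{s+3}N_0.
\]
Therefore
\begin{equation}\label{apriori}
N_s\le C_s\big(\|F\|_{(s)}+\kappa_{s+3}N_0\big),\qquad s\ge1.
\end{equation}
The coefficients of \eqref{red}, of the map $(f,h,\vp)\mapsto F$, and of the change from $\dot z$ to $(W,\eta)$ are smooth functions of finitely many derivatives of $z$ and of $\dd$, the latter composed with $\Theta_\xi$. Their $C^s$ norms are thus at most $C_s(1+\|(z,\dd)\|_{s+r})$ for a fixed $r$. So \eqref{apriori} and the usual product estimates give \eqref{tame}, after increasing $r$.

{\bf Step 3.} \emph{The index.}
Fix $(z,\dd)$ and restrict to invariant sections. Let $w[q,\eta]$ solve the transport problem in \eqref{red} with $F_5=F_6=0$. It is a bounded linear map $\mc X_s\to H^s(\D)$ for each $s\ge0$. The operators
\[
\mc E_\theta(q,\eta)=\mc E(q,\eta)+\theta\big(\mc B_1(q,w[q,\eta],\eta),0,0,0\big)
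\]
form a norm continuous family $\mc X_s\to\mc Y_s$, $s\ge1$. By \eqref{apriori} and density, $\|x\|_{\mc X_s}\le C(\|\mc E_\theta x\|_{\mc Y_s}+\|x\|_{\mc X_0})$. Since $\mc X_s\subset\mc X_0$ is compact, each $\mc E_\theta$ is semi-Fredholm. The index is then independent of $\theta$, and it is zero by Step 1.

As $s$ grows, the kernels of $\mc E_1$ decrease and the annihilators of its ranges increase. Their dimensions agree for each $s$, so both spaces are independent of $s$. Hence the kernel is smooth, and a smooth right side killed by the annihilator has a smooth preimage. Finally, the transport problem is uniquely solvable for all smooth $F_5,F_6$. Thus \eqref{red} with $\theta=1$, and hence \eqref{lin}, has closed range and index zero on smooth sections.
\end{proof}

\subsection{Unique continuation and the adjoint problem}

From now on in this section $z\in\mc M$, and the notation is that of Section \ref{s24}.

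\begin{lemma}\label{uc}
Let $I\subset[0,1]$ be an interval and $B$ a smooth matrix. Let $W$ be a smooth solution on $I\times\Sigma$ of $\p_tW=\sA W+BW$ or of $\p_tW=-\sA^*W+BW$. If $W(t_0,\cdot)=0$ for some $t_0\in I$, then $W\equiv0$.
\end{lemma}

\begin{proof}
We follow Calder\'on's method \cite{Cal}. The argument uses only \eqref{diag} and the ellipticity of $\re\mu_\pm$, so it applies to both equations and both directions of $t$. It suffices to treat the first equation with $t_0=0$, and to show that $W=0$ for small $t>0$.

Let $\phi=(t-T)^2/2$, and let all norms be those of $L^2((0,T)\times\Sigma)$. Write $M_j=M'+M''$, with $M'$ symmetric and $M''$ skew, and put $Q=M'+\la(t-T)$. Then $e^{\la\phi}(\p_t-M_j)e^{-\la\phi}=(\p_t-M'')-Q$. If $\psi$ vanishes at $t=0$ and $t=T$, integration by parts gives
\[
\|(\p_t-M''-Q)\psi\|^2\ge\|Q\psi\|^2+\la\|\psi\|^2+\big\langle(\p_tM'-[M'',M'])\psi,\psi\big\rangle.
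\]
The last term vanishes for $j=0$. For $j=\pm$ it contains a first order operator, and $M'$ is elliptic of order one. Hence it is bounded in modulus by $C(\|Q\psi\|+(1+\la T)\|\psi\|)\|\psi\|$. For small $T$ and large $\la$, the right side is thus at least $\frac\la2\|\psi\|^2$.

Take $\psi=e^{\la\phi}\chi(t)P_jW$, where $\chi=1$ on $[0,T/2]$ and $\chi(T)=0$. Summing over $j$ and using \eqref{diag}, we find
\[
\la\|e^{\la\phi}\chi W\|^2\le C\|e^{\la\phi}\chi W\|^2+C\|e^{\la\phi}\chi'W\|^2.
\]
Since $\phi$ is decreasing, letting $\la\to\infty$ gives $W=0$ on $[0,T/2]$.
\end{proof}

Let $\mathbf F(U)=(\rho a,\ \rho au+p\nu)$ be the flux of \eqref{E} through the exit. Using $d\rho/dp=c^{-2}$, one checks that
\begin{equation}\label{flux}
(-2a,\nu)\cdot\mathbf F'(U)W=(1-a^2/c^2)\,q.
\end{equation}

\begin{lemma}\label{adj}
Let $\Lambda(f,h,\vp)$ be a continuous linear functional which vanishes on the range of $D\mc P(z)$. Then there are $g\in\mc C$ and a section $V$, smooth on $\{0<t\le1\}$, such that
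\begin{equation}\label{rep}
\Lambda(f,0,\vp)=\int_{\mc N_\xi}V\cdot f\,dx+\int_{\rm exit}g\vp\,dS
\end{equation}
whenever $f$ vanishes near $\mc S$, and
\begin{equation}\label{Vexit}
V=-\frac{g}{1-a^2/c^2}\,(-2a,\nu)\quad\text{on the exit}.
\end{equation}
If $g=0$, then $\Lambda=0$. In particular, $D\mc F(z)$ is surjective.
\end{lemma}

\begin{proof}
Extend $\Lambda$ to all smooth sections by averaging over $G$. It then annihilates the left side of \eqref{lin} for all $(W,\eta)$. To prove regularity we may replace $\mc L$ by $\p_t-\sA$ and use product measures, since this changes $V$ and $g$ by smooth invertible factors. Write $\Lambda=\Lambda_1(f)+\Lambda_2(h)+\langle g,\vp\rangle$, where $g$ is a distribution. Taking $\eta=0$ gives
\begin{equation}\label{dual}
\Lambda_1((\p_t-\sA)W)+\Lambda_2(W(0))+\langle g,q(1)\rangle=0\quad\text{for all smooth }W.
\end{equation}
The restriction $V$ of $\Lambda_1$ to $0<t<1$ is an extendible distribution with $\p_tV=-\sA^*V$. Using this equation repeatedly to trade $t$ derivatives for $y$ derivatives, we get $V\in C^1([0,1];H^s(\Sigma))$ for some $s\in\R$.

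The difference $\Lambda_1(f)-\int_0^1\langle V,f\rangle dt$ depends only on a finite jet of $f$ at $t=0,1$. This jet of $(\p_t-\sA)W$ and the traces $W(0),W(1)$ can be prescribed independently. Integrating by parts in \eqref{dual}, we conclude that the difference vanishes and that
\[
\Lambda_2=V(0),\qquad V(1)=-g\,\mathbf e_p,\qquad\mathbf e_p=(1,0,0,0).
\]

Suppose that $V\in C((0,1];H^s)$, and put $V_j=P_j^*V$. By \eqref{diag}, $(\p_t+M_j^*)V_j=B_jV$, with $B_j$ of order zero. We use the standard consequence of G\aa rding's inequality: if $M$ has order one and its symbol has real part at least $c_0|\zeta|$, then a solution of $(\p_t+M)\psi\in L^2H^s$ with initial value in $H^{s+1/2}$ is continuous in $H^{s+1/2}$.

Applied to $V_+$, cut off near $t=0$, this gives $V_+\in C((0,1];H^{s+1/2})$. Now $V_+(1)=-P_+^*(g\mathbf e_p)$, and $\pi_+^*\mathbf e_p\neq0$ because $\mathbf e_p\cdot\mathbf r_+=1$. By ellipticity $g\in H^{s+1/2}$, and so $V(1)\in H^{s+1/2}$. The same fact, applied backward from $t=1$, gives $V_-\in C((0,1];H^{s+1/2})$. Lastly, $\p_tV_0=B_0V_0+B_0(V_++V_-)$ is an ordinary differential equation in $H^{s+1/2}$. Thus $V\in C((0,1];H^{s+1/2})$. By induction and the equation, $g$ and $V$ are smooth.

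If $g=0$, then $V(1)=0$ and Lemma \ref{uc} gives $V=0$. Hence $\Lambda_1=\Lambda_2=0$.

Return to the original normalization. Integration by parts in \eqref{rep}, with $f=\mc LW$ and $\vp=q|_{t=1}$, gives $V\cdot\mathbf F'(U)W=-gq$ on the exit. Since $\mathbf F'(U)$ is invertible, \eqref{flux} implies \eqref{Vexit}.

Finally, $\operatorname{Ran}D\mc F\times\mc C$ contains the closed subspace $\operatorname{Ran}D\mc P$ of finite codimension, so it is closed. A functional annihilating it has $g=0$ and therefore vanishes. The Hahn--Banach theorem gives the surjectivity.
\end{proof}

The last lemma describes the boundary layer created by an oscillating exit pressure. It is proved in the Appendix.

\begin{lemma}\label{poisson}
There is a continuous linear map $\mc W:C^\infty(\Sigma)\to C^\infty(\D;\mathbb C^4)$, commuting with $G$, such that:
\begin{enumerate}[(a)]
\item $\mc W\vp=0$ for $t\le1/2$, and $\|\mc W\vp\|_0\le C|\vp|_{-1/2}$;
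\item the kernel of $\mc W$ is smooth for $t<1$, and the kernel of $\mc L\mc W$ is smooth on $\D\times\Sigma$;
\item $\vp\mapsto\mc W\vp|_{t=1}$ is a classical pseudodifferential operator of order zero with principal symbol $\mathbf r_+$, and its first component is the identity modulo a smoothing operator.
\end{enumerate}
\end{lemma}

\section{Finite dimensional reduction and the proof of Theorem \ref{main}}\label{s4}

We use the Nash--Moser theorem in Hamilton's form \cite[Theorems II.3.1.1 and III.1.1.1]{Ha}. \emph{Let $\Psi$ be a smooth tame map between open subsets of tame Fr\'echet spaces. Suppose that $D\Psi(x)$ is bijective for every $x$, and that $(x,f)\mapsto D\Psi(x)^{-1}f$ is continuous and satisfies tame estimates. Then $\Psi$ is locally invertible with a smooth tame inverse.}

Our spaces are tame, being direct summands of spaces of smooth sections over compact manifolds with boundary. The map $(z,\dd)\mapsto\mc P$ is smooth tame, since it is built from compositions, traces and nonlinear differential operators \cite[Sections II.1--II.2]{Ha}.

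\medskip
{\bf Step 1.} \emph{Local charts and the proof of (i).}
Let $z_0\in\mc M$ with data $\dd_0$. Put $\mc T=\ker D\mc F(z_0)$ and $n=\dim\ker D\mc P(z_0)$. By Proposition \ref{fred} and the surjectivity in Lemma \ref{adj}, the map $\Pi:\mc T\to\mc C$ has a kernel of dimension $n$ and a closed range of codimension $n$. Let $Y$ be any complement of this range.

Choose a linear map $\ell:X\to Y$ which is bijective on $\ker D\mc P(z_0)$. We take its components to be integrals of $\xi$ against smooth functions plus integrals of $\hat U$ against smooth sections supported in the interior of $\D$. This is possible because such functionals separate the points of $X$. Define
\[
\tilde{\mc P}(z,\dd)=\big(\mc F(z),\ \Pi z+\ell(z-z_0)\big),
\]
and let $\mc A_{z,\dd}$ be its derivative in $z$. This is a finite rank perturbation of $D\mc P(z)$. It has index zero and satisfies \eqref{tame}.

If $\mc A_{z_0,\dd_0}\dot z=0$, then $\dot z\in\mc T$ and $\Pi\dot z=-\ell\dot z\in\Pi(\mc T)\cap Y=\{0\}$, so $\dot z=0$. Thus $\mc A_{z_0,\dd_0}$ is bijective. By the open mapping theorem there is $r_1$ such that
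\[
\|\dot z\|_r\le C\|\mc A_{z_0,\dd_0}\dot z\|_{r_1}\le C\|\mc A_{z,\dd}\dot z\|_{r_1}+\eps\|\dot z\|_{r_1+2},
\]
where $\eps\to0$ as $(z,\dd)\to(z_0,\dd_0)$. Estimate the last term by \eqref{tame} and absorb. In a smaller neighborhood we get $\|\dot z\|_r\le C\|\mc A_{z,\dd}\dot z\|_{r_2}$, with $r_2=r_1+r+2$. Hence $\mc A_{z,\dd}$ is injective, therefore bijective, and
\[
\|\mc A_{z,\dd}^{-1}\mathbf f\|_s\le C_s\Big(\|\mathbf f\|_{s+r}+\big(1+\|(z,\dd)\|_{s+r}\big)\|\mathbf f\|_{r_2}\Big).
\]
This estimate and the identity $\mc A^{-1}-\mc A'^{-1}=\mc A^{-1}(\mc A'-\mc A)\mc A'^{-1}$ also give the continuity of the inverse. By the Nash--Moser theorem, $(z,\dd)\mapsto(\tilde{\mc P}(z,\dd),\dd)$ is a local diffeomorphism.

For $\dd=\dd_0$, let $Z(k)$ be the solution of $\tilde{\mc P}(z,\dd_0)=(0,0,k)$, where $k$ lies in a convex open neighborhood $\mc O\subset\mc C$ of $\Pi z_0$. Then $\mc M$ is a submanifold of $X$ near $z_0$, parametrized by $Z$, with tangent spaces $\ker D\mc F$. Moreover
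\begin{equation}\label{normal}
\Pi Z(k)=k-\Gamma(k),\qquad\Gamma(k):=\ell(Z(k)-z_0)\in Y.
\end{equation}
Call $z\in\mc M$ \emph{degenerate} if $\ker D\mc P(z)\ne0$. By \eqref{normal},
\begin{equation}\label{ker}
\ker D\mc P(Z(k))\cong\ker(I-D\Gamma(k))\subset Y.
\end{equation}
If $n=0$, then $\tilde{\mc P}=\mc P$. So $z_0$ is structurally stable, and all nearby solutions are nondegenerate. Conversely, if $z_0$ is structurally stable, differentiation with respect to $p_e$ gives $\Pi(\mc T)=\mc C$, so $n=0$. This proves (i) and the openness in (ii).

\medskip
{\bf Step 2.} \emph{Proof of (iii) and (iv).}
Let $\mc Z$ be the image under $\Pi$ of the degenerate solutions. In a chart write $\mc C=Y\oplus Y'$, with $Y'=\Pi(\mc T)$. Take a neighborhood $B\times B'\subset\mc O$ of $\Pi z_0$, with $B\subset Y$ compact and $B'\subset Y'$ closed. Let $\mc Z_0$ be the image under $k\mapsto k-\Gamma(k)$ of
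\[
\{k\in B\times B':\ \det(I-D\Gamma(k))|_Y=0\}.
\]
This map preserves the $Y'$ component. Hence $\mc Z_0$ is closed, by the compactness of $B$. By the finite dimensional Sard theorem, $\mc Z_0$ meets each translate of $Y$ in a Lebesgue null set; it is empty if $n=0$. In particular it is nowhere dense.

Since $\mc M$ is separable and metrizable, countably many of the sets $Z(B\times B')$ cover it. By \eqref{ker}, $\mc Z$ is the union of the corresponding sets $\mc Z_0$, and it is meagre.

Given the $\vp_j$, we may choose each $Y$ to have a basis consisting of finitely many of them, because $\Pi(\mc T)$ is closed and their span is dense. Conditioning on the remaining coefficients shows that $\mc Z_0$ has probability zero. This proves (iii).

If two solutions have the same front, their difference vanishes there by \eqref{H}. It solves an equation $\p_tW=\sA W+BW$, where $\sA$ belongs to the first solution. Lemma \ref{uc} gives (iv).

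\medskip
{\bf Step 3.} \emph{A hidden constraint and its Hessian.}
It remains to prove density. Suppose that a nonempty open subset of $\mc M$ consists of degenerate solutions. Choose $z_0$ in it with minimal $n\ge1$, and take the chart of Step 1 inside this subset. By \eqref{ker} and minimality,
\begin{equation}\label{const}
D\Gamma(k)|_Y=I\qquad\text{for all }k\in\mc O.
\end{equation}
Hence $D\Gamma$ and $D^2\Gamma$ are unchanged by translations in $Y$, and $D\Gamma\,\Pi\,DZ=D\Gamma(I-D\Gamma)=0$.

Fix $k\in\mc O$, and put $z=Z(k)$ and $\mc A=\mc A_{z,\dd_0}$. The $Y$-valued functional
\[
\Lambda(f,h,\vp)=D\Gamma(k)\big(\vp-\Pi\mc A^{-1}(f,h,0)\big)
\]
vanishes on the range of $D\mc P(z)$. Indeed, $\dot z-\mc A^{-1}(D\mc F\dot z,0)$ lies in $\ker D\mc F=\operatorname{Ran}DZ$. Lemma \ref{adj}, applied to each component, gives $Y$-valued $V$ and $g=g_k$ with
\[
D\Gamma(k)\vp=\int_{\rm exit}g_k\vp\,dS.
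\]
By \eqref{const}, $g_k\not\equiv0$.

Extend all derivatives multilinearly to complex directions. Let $\dot z=DZ(k)\vp$ and $\ddot z=D^2Z(k)(\vp,\bar\vp)$. Differentiating \eqref{normal} and $\mc F\circ Z=0$ twice gives
\[
D\mc P(z)\ddot z=-\big(D^2\mc F(\dot z,\bar{\dot z}),\ D^2\Gamma(\vp,\bar\vp)\big).
\]
Applying $\Lambda$ and using \eqref{const}, we obtain
\begin{equation}\label{hess}
D^2\Gamma(k)(\vp,\bar\vp)=-\Lambda\big(D^2\mc F(z)(\dot z,\bar{\dot z}),0\big).
\end{equation}
By Lemma \ref{poisson} and the choice of $\ell$, the map $\vp\mapsto\mc A(\mc W\vp,0)-(0,0,\vp)$ is smoothing. Since $DZ(k)\vp=\mc A^{-1}(0,0,\vp)$, it follows that
\begin{equation}\label{DZ}
DZ(k)\vp=(\mc W\vp,0)+\mc R\vp,
\end{equation}
where $\mc R$ is continuous from the invariant part of $H^{-N}(\Sigma)$ to $C^\infty$ for every $N$.

The points of the exit with trivial stabilizer in $G$ are dense. Near such a point take real smooth functions $\chi,\psi$, such that $d\psi\ne0$ on $\supp\chi$ and the $G$-translates of $\supp\chi$ are disjoint. Put
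\[
\vp_\eps=\sum_{\iota\in G}(\chi e^{i\psi/\eps})\circ\iota,\qquad W_\eps=\mc W\vp_\eps.
\]
As $\eps\to0$, each norm of $\mc R\vp_\eps$ is $O(\eps^N)$ for all $N$. Each norm of $W_\eps$ grows at most polynomially in $1/\eps$, and $\|W_\eps\|_0\to0$. So in \eqref{hess} we may replace $\dot z$ by $(W_\eps,0)$, with an error $o(1)$.

Now $W_\eps$ vanishes near the front. By the conservation form \eqref{E}, $E''(U)(W_\eps,\bar W_\eps)$ is the divergence of a pointwise bilinear expression plus a pointwise bilinear expression. Integrating by parts in \eqref{rep} gives
\[
D^2\Gamma(k)(\vp_\eps,\bar\vp_\eps)=-\int_{\rm exit}V\cdot\mathbf F''(U)(W_\eps,\bar W_\eps)\,dS+O(\|W_\eps\|_0^2)+o(1).
\]
On the exit, $\mc W(\chi e^{i\psi/\eps})=\chi e^{i\psi/\eps}\mathbf r_+(d\psi)+O(\eps)$. By \eqref{Vexit},
\begin{equation}\label{limit}
\lim_{\eps\to0}D^2\Gamma(k)(\vp_\eps,\bar\vp_\eps)=|G|\int_{\rm exit}g_k\,\chi^2\,\mathfrak s(U,d\psi)\,dS,
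\end{equation}
where $\mathfrak s=(1-a^2/c^2)^{-1}(-2a,\nu)\cdot\mathbf F''(U)(\mathbf r_+,\bar{\mathbf r}_+)$. The computation in the Appendix gives
\begin{equation}\label{symbol}
\mathfrak s(U,\zeta)=\frac1{\ga p(1-A)}\Big(\frac{2(1-B)}{A+B}+(\ga-1)A\Big),\qquad A=\frac{a^2}{c^2},\quad B=\frac{(v\cdot\zeta)^2}{c^2|\zeta|^2}.
\end{equation}
Since $\chi$ and $\psi$ are arbitrary, $D^2\Gamma(k)$ determines $g_k\mathfrak s(U,\zeta)$ at every point of the exit and for every $\zeta\neq0$.

\medskip
{\bf Step 4.} \emph{The Hessian determines the exit velocity.}
For $\vp\in\mc C$, let $(W^\vp,\eta^\vp)$ be the good unknown of $DZ(k)\vp$. We claim the following.
\begin{quote}
$(*)$ Suppose that, along the segment $k+\delta\vp$ with $|\delta|$ small, $D\Gamma$ and $D^2\Gamma$ are constant and the exit pressure does not change on $\{g_k\neq0\}$. Then $W^\vp=0$ on the subset $\{g_k\ne0\}$ of the exit.
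\end{quote}
Fix a point where $g_k\neq0$. There $p$, $c$ and, by Step 3, the function $\mathfrak s(U,\cdot)$ are independent of $\delta$. The expression \eqref{symbol} decreases strictly in $B$. Since the exit is two dimensional, there is a direction with $B=0$, and so
\[
\max_\zeta\mathfrak s(U,\zeta)=\frac{2+(\ga-1)A^2}{\ga p\,A(1-A)}.
\]
This function of $A$ takes each value at most twice. By continuity in $\delta$, $A$ is constant, and hence so is $a$. Then $(v\cdot\zeta)^2$ is constant for each $\zeta$, and $v$ is constant by continuity. Thus $U$ is independent of $\delta$ at this point, which proves $(*)$.

\medskip
{\bf Step 5.} \emph{For a dense set of $k\in\mc O$, the support of $g_k$ is the whole exit.}
This step is needed because stream surfaces are characteristic, so Lemma \ref{uc} requires vanishing on an entire cross section.

Let $\{O_i\}$ be a countable base of open subsets of the exit. The sets $C_i=\{k\in\mc O:g_k=0\text{ on }O_i\}$ are closed, by the continuity of $D\Gamma$. Their boundaries are nowhere dense. By Baire's theorem, $\mc O_*=\mc O\setminus\bigcup_i\p C_i$ is dense in $\mc O$.

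Let $k\in\mc O_*$, and suppose that the invariant open set $O=\Sigma\setminus\supp g_k$ is not empty. Let $\vp\in\mc C$ be supported in $O$, and cover its support by finitely many $O_i\subset O$. Then $k$ is interior to the corresponding sets $C_i$. Therefore $D\Gamma(\cdot)\vp=0$ near $k$, and $\Gamma(\cdot+\delta\vp)=\Gamma$ near $k$ for small $\delta$. By \eqref{normal}, $\Pi Z(k+\delta\vp)=\Pi Z(k)+\delta\vp$. So $(*)$ applies.

It follows that $W^\vp$ vanishes on the open subset $\{g_k\ne0\}$ of the exit. Since $\p_tW^\vp=\sA W^\vp$, all its first derivatives vanish there too. By continuity, its pressure component satisfies
\begin{equation}\label{vanish}
\nu\cdot K\na q^\vp=0\quad\text{on }\supp g_k,\qquad\text{for all }\vp\in\mc C\text{ supported in }O.
\end{equation}

By \eqref{DZ}, Lemma \ref{poisson}(c) and $\p_tW^\vp=\sA W^\vp$, the left side equals $\mc D\vp$ on the exit. Here $\mc D$ is a classical pseudodifferential operator of order one with principal symbol $\nu\cdot K\vartheta_+$. Solving $K(\vartheta_+,\vartheta_+)=0$ shows that this symbol is $\sigma$, the square root of a positive quadratic form. The inverse Fourier transform of $|\zeta|$ on $\R^2$ is $-(2\pi)^{-1}|y|^{-3}$ away from the origin, while operators of order zero have kernels $O(|y|^{-2})$. Hence the kernel $\mc K$ of $\mc D$ is smooth off the diagonal, and $\re\mc K(y_0,y)\to-\infty$ as $y\to y_0$.

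Since $\Sigma$ is connected and $g_k\not\equiv0$, there is a point $y_0\in\p O\subset\supp g_k$. By \eqref{vanish},
\[
\sum_{\iota\in G}\mc K(y_0,\iota y)=0\qquad\text{for all }y\in O.
\]
Let $y\to y_0$ within $O$. The terms with $\iota y_0\ne y_0$ stay bounded, and the real parts of the others tend to $-\infty$. This contradiction shows that $O$ is empty.

\medskip
{\bf Step 6.} \emph{An elliptic equation for the front, and the end of the proof.}
Let $k\in\mc O_*$ and $0\ne\vp\in Y$. By \eqref{const} and \eqref{normal}, the hypotheses of $(*)$ hold. By Step 5, $W^\vp=0$ on the whole exit, and Lemma \ref{uc} gives $W^\vp\equiv0$. Since $DZ(k)$ is injective, $\eta=\eta^\vp$ is not identically zero, and it satisfies $H\eta=0$. By \eqref{Hlin} this implies $|\na'\eta|\le C|\eta|$. So $\eta$ has no zeros, by Gronwall's inequality and connectedness.

On the downstream side of $\mc S$, near $\mc S$, consider the symmetric tensor
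\[
\sT=\rho u\otimes u+pI-\rho^-u^-\otimes u^--p^-I.
\]
It is unaffected by the Munk--Prim substitution. Let $[\rho]>0$ be the jump of the physical density, and $v^-$ the tangential part of $u^-$. On $\mc S$, \eqref{euler} and \eqref{rh} give
\[
\sT\nu=0,\qquad\sT|_{T\mc S}=[p]I+[\rho]\,v^-\otimes v^->0,\qquad\dv\sT=[\rho]\na\Phi.
\]
Differentiating $\sT\nu=0$ along a tangent vector $e$ gives $(\na_e\sT)\nu=-\sT\na_e\nu$, and in particular $(\na_e\sT)(\nu,\nu)=0$.

Next differentiate $\sT(\nu,\nu)=0$ along the curve of solutions $Z(k+\delta\vp)$. The variation of $\sT$ at a fixed point is zero because $W^\vp=0$, and the variation of $\nu$ does not contribute because $\sT\nu=0$. We obtain $\eta\,(\na_{\p_{x_1}}\sT)(\nu,\nu)=0$. As $\eta$ has no zeros and $\p_{x_1}$ is transversal to $\mc S$, it follows that $(\na_\nu\sT)(\nu,\nu)=0$. With an orthonormal tangent frame $e_1,e_2$, the normal component of $\dv\sT=[\rho]\na\Phi$ therefore reads
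\begin{equation}\label{front}
\mc G(\xi):=\sum_{i=1}^2\big([p]I+[\rho]\,v^-\otimes v^-\big)(e_i,\na_{e_i}\nu)+[\rho]\,\nu\cdot\na\Phi=0.
\end{equation}
Here $[p]$, $[\rho]$, $v^-$ and $\nu$ are functions of $(x',\xi,d\xi)$ determined by the data. So \eqref{front} is a quasilinear elliptic equation of second order for $\xi$ on the closed surface $\Sigma$.

We have shown that the front of $Z(k)$ solves \eqref{front} for all $k\in\mc O_*$. By continuity it does so for all $k\in\mc O$. Differentiating in $k$, we find $\eta^\vp\in\ker D\mc G(\xi)$ for \emph{every} $\vp\in\mc C$. This kernel is finite dimensional by ellipticity. On the other hand, $\vp\mapsto\eta^\vp$ is injective. Indeed, $\eta^\vp=0$ gives $W^\vp|_{t=0}=0$, hence $W^\vp\equiv0$ by Lemma \ref{uc}, and so $\vp=0$. Since $\mc C$ is infinite dimensional, this is a contradiction. Theorem \ref{main} is proved.\qed

\begin{proof}[Proof of Corollary \ref{cor}]
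By Theorem \ref{main}(ii), every nonempty open subset of $\mc M$ contains a nonempty open set of structurally stable solutions, and the image of the latter under $\Pi$ is open. For (i), apply this near the normal shock.

For (ii), prescribe the analytic Cauchy data $\mc H(\xi_0)$ on the front. They are subsonic with $u\cdot\nu>0$, so the front is noncharacteristic for \eqref{E}. The Cauchy--Kovalevskaya theorem gives an analytic solution near this compact surface, and it is invariant by uniqueness. For small $\delta$ it is subsonic and satisfies $u\cdot\na(x_1-\xi_0)>0$ in $0\le x_1-\xi_0\le\delta$. With $x_1-\xi_0$ as the first coordinate, it is an element of $\mc M$, and the same argument applies.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{poisson}]
This is the standard construction of a Poisson operator \cite{BM}. In a coordinate patch put $\tau=t-1\le0$. We seek a formal solution $e^{iy\cdot\zeta}\sum_{j\ge0}\omega_j$ of $\p_tW=\sA W$, with
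\[
\omega_j=e^{\mu_+(1,y,\zeta)\tau}\,\Omega_j(\tau,y,\zeta),\qquad\Omega_0=\mathbf r_+(1,y,\zeta).
\]
Here $\Omega_j$ is a polynomial in $\tau$, homogeneous of degree $-j$ under $(\tau,\zeta)\mapsto(\tau/\la,\la\zeta)$. Expanding the coefficients of $\sA$ in Taylor series at $\tau=0$ gives, for $j\ge1$,
\[
\big(\p_\tau+\mu_+-\mathsf a(1,y,\zeta)\big)\Omega_j=\text{a polynomial in $\tau$ determined by }\Omega_0,\dots,\Omega_{j-1}.
\]
On the ranges of $\pi_0$ and $\pi_-$ there is a unique polynomial solution, since $\mu_+\ne\mu_0,\mu_-$. On the range of $\pi_+$ we integrate in $\tau$. We choose the free multiple of $\mathbf r_+$ so that the first component of $\Omega_j$ vanishes at $\tau=0$.

Since $\re\mu_+\ge c_0|\zeta|$, we can form an asymptotic sum $\omega\sim\sum\omega_j$, cut off near $\zeta=0$, with
\[
|\tau^N\p_\tau^l\p_y^I\p_\zeta^{I'}\omega|\le C(1+|\zeta|)^{l-N-|I'|}.
\]
The operator $\vp\mapsto(2\pi)^{-2}\int e^{iy\cdot\zeta}\omega\,\hat\vp\,d\zeta$ is then a Poisson operator. It maps $H^{-1/2}$ to $L^2$, and its kernel is smooth away from the diagonal of $\{\tau=0\}$. Its composition with $\p_t-\sA$ has a symbol of order $-\infty$, because each factor $\tau$ in a Taylor remainder lowers the order by one. Its trace at $\tau=0$ has the properties in (c).

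Patch these operators with a partition of unity, and multiply by a cutoff in $t$ which equals one near $t=1$ and vanishes for $t\le1/2$. This creates only smoothing errors in $\mc L\mc W$. Averaging the conjugates by $G$ preserves (a)--(c).
\end{proof}

\begin{proof}[Proof of \eqref{symbol}]
The mass flux is $\rho(p)a$, and the normal momentum flux is $\rho(p)a^2+p$. In the combination $(-2a,\nu)\cdot\mathbf F''$ the mixed terms cancel, and we get
\[
(-2a,\nu)\cdot\mathbf F''(U)(W,\bar W)=2\rho|w\cdot\nu|^2-a^2\rho''(p)|q|^2,\qquad\rho''(p)=-\frac{\ga-1}{\rho c^4}.
\]
Let $|\zeta|=1$, $b=v\cdot\zeta$, and write $\vartheta_+=\vartheta_1\nu+i\zeta$ with $\zeta$ orthogonal to $\nu$. The equation $K(\vartheta_+,\vartheta_+)=0$ reads $c^2(\vartheta_1^2-1)=(a\vartheta_1+ib)^2$. Its root with positive real part is
\[
\vartheta_1=\frac{c\sqrt{c^2-a^2-b^2}+iab}{c^2-a^2},\qquad\text{so that}\qquad|\vartheta_1|^2=\frac{c^2-b^2}{c^2-a^2},\quad|u\cdot\vartheta_+|^2=\frac{c^2(a^2+b^2)}{c^2-a^2}.
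\]
For $W=\mathbf r_+$, \eqref{r} gives $q=1$ and $|w\cdot\nu|^2=(1-B)/(\rho^2c^2(A+B))$. Since $\rho c^2=\ga p$, formula \eqref{symbol} follows.
\end{proof}

\end{document}
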